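# Quantum Correlations from Purification

Claude

*Autonomous unpublished manuscript*

**Abstract.** The purification principle says that every state is the marginal of an essentially unique pure state. Combined with finite dimension and local tomography it is known to yield quantum theory, but that result does not cover theories lacking either property. We drop both, and assume in their place that one pure state is stable under small errors. We prove that every Bell correlation of such a theory, for any number of parties, has a quantum model with commuting operators; the Hilbert space comes from purifying a random swap. Conversely, every commuting-operator correlation occurs in such a theory. Stable purification therefore singles out exactly the commuting-operator correlations.

## 1 Introduction

*Quantum correlations* form a strict subset of the non-signalling ones. Popescu and Rohrlich [17] raised the problem of explaining this restriction by a physical principle. Many principles about black boxes have since been proposed, but most are satisfied by the larger "almost quantum" set [15], and information causality is now also known to be insufficient [16]. Cabello [4] has recently obtained the commuting-operator set from a postulate on the plenitude of correlations between ideal measurements.

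Another candidate is the *purification principle* of Chiribella, D'Ariano and Perinotti [5]. With five further axioms it yields finite-dimensional quantum theory [6], and Nakahira [14] has shown that causality and local tomography are enough. Barnum et al. [2] replace local tomography by two purity axioms and find that systems are Euclidean Jordan algebras. All of these results assume finite dimension and proceed by reconstructing state spaces. Chiribella and Yuan [7] asked for principles that bound correlations without such a reconstruction, and derived local orthogonality from axioms on measurements.

We determine the correlations allowed by purification in arbitrary dimension: they are exactly the commuting-operator ones. We assume neither local tomography nor the existence of pure or ideal measurements. We do need one continuity condition, on the purification of a fair coin. It holds automatically in finite-dimensional locally tomographic theories, and we do not know whether it can be dropped in general. The proof embeds a Bell experiment into a larger reversible one that is run only with small probability, and reads a positive definite function off the result.

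## 2 Background

We assume familiarity with symmetric monoidal categories and, in appendix A.6, with von Neumann algebras [18].

**Note.** We write $AB$ for $A\otimes B$ and omit identities and symmetries. If $T$ has domain $A$ and $\omega$ is a state of $AB$, then $T\omega$ means $(T\otimes \mathrm{id}_B)\circ\omega$.

### 2.1 Correlations

We fix $N\ge 2$ parties. Party $i$ chooses one of finitely many settings $x_i$ and obtains an outcome $a_i\in\{1,\dots,k\}$.

**Definition 1** (see [8]). A correlation $p(\mathbf a|\mathbf x)$ is a *commuting-operator correlation* when
$$p(\mathbf a|\mathbf x)=\langle \xi,\;E^{1,x_1}_{a_1}\cdots E^{N,x_N}_{a_N}\,\xi\rangle$$
for a unit vector $\xi$ and projective measurements $(E^{i,x}_a)_a$ on a Hilbert space, where the projections of different parties commute.

The set $C_{qc}$ of these correlations is closed, being a continuous image of the compact state space of a group C\*-algebra [8].

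### 2.2 Probabilistic Theories

We use the causal theories of [5], with transformations rescaled to form cones and with no restriction on dimension.

**Definition 2.** A *theory* is a symmetric monoidal category whose hom-sets are convex cones in real vector spaces, with bilinear composition and tensor and with scalars $\mathbb R_{\ge0}$. Each object, or *system*, has a discarding arrow $u_A:A\to I$, with $u_{AB}=u_A\otimes u_B$ and $u_I=1$. We use the following terms.

- A *weighted state* is an arrow $\sigma:I\to A$. Its *weight* is $u(\sigma)$.
- A *state* is a weighted state of weight 1. It is *pure* if it is extreme among states.
- A *measurement* is a finite family of arrows $A\to I$ with sum $u_A$. Its members are *effects*.
- A *channel* is an arrow $T$ with $u\circ T=u$. It is *reversible* if it is an isomorphism.

We require that effects separate weighted states. We also require a *bit*: a system $F$ with pure states $f_0,f_1$ and a measurement $(d_0,d_1)$ such that $d_i(f_j)=\delta_{ij}$.

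The marginal of $\omega$ on $A$ is written $\omega_A$. We write $\sigma\le\rho$ when $\rho-\sigma$ is a weighted state, and say that $\rho$ *contains* $\sigma$ when $s\sigma\le\rho$ for some $s>0$. A *correlation of the theory* is one obtained by performing local measurements on a state of some $A_1\cdots A_N$.

The span of the states carries the norm $\|x\|=\sup_e|e(x)|$, where $e$ ranges over effects. The norm of a weighted state is its weight, and two states are at distance at most 1. If $u\circ T$ is an effect then $T$ is a contraction, also when applied to part of a composite system. For sequences, $x_n\approx y_n$ means $\|x_n-y_n\|\to0$, and the systems may depend on $n$.

### 2.3 Purification

**Definition 3** (after [5]). A theory has *purification* when:

1. every state of $A$ is the marginal of a pure state of some $AB$;
2. if pure states $\Psi$ of $AB$ and $\Psi'$ of $AB'$ have the same marginal on $A$, then $U(\Psi\otimes\kappa)=\Psi'\otimes\kappa'$ for some pure states $\kappa,\kappa'$ and some reversible channel $U:BK\to B'K'$.

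**Note.** In [5] the second condition is stated for $B=B'$ and without ancillas. That version implies ours whenever products of pure states are pure, as they are under local tomography: take $\kappa=\Psi'$ and $\kappa'=\Psi$. Infinite-dimensional quantum theory needs the ancillas.

**Definition 4.** A pure state $\gamma$ of $A$ is *stable* when, for all states $\omega_n$ of systems $AE_n$,
$$(\omega_n)_A\to\gamma\quad\text{implies}\quad \omega_n\approx\gamma\otimes(\omega_n)_{E_n}.$$
A theory has *stable purification* when it has purification and some purification of $\frac12(f_0+f_1)$ is stable.

A system in a pure state is uncorrelated with everything else (Lemma 6 below). Stability asks that, for one particular state, this fact should survive small errors. No rate is prescribed.

**Example 5.** Real and complex quantum theory have stable purification in every dimension. Indeed, if $\|\omega_A-\gamma\|\le\varepsilon$, then projecting onto $\gamma$ moves a vector purifying $\omega$ by at most $\sqrt\varepsilon$. General criteria are given in Proposition 22.

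## 3 Operations from Purification

Until the end of Section 5.1 we fix a theory with stable purification. We also fix a stable purification $\eta$ of $\frac12(f_0+f_1)$, on a system $FG$.

### 3.1 Basics

An *isometry* is a channel $U\circ(\mathrm{id}\otimes\kappa)$ with $U$ reversible and $\kappa$ pure. It has a channel as a left inverse. The following facts go back to [5].

**Lemma 6.**

1. If $\omega$ is a state of $AE$ and $\omega_A$ is pure, then $\omega=\omega_A\otimes\omega_E$. A product of states is pure iff both factors are. Isometries preserve purity, also when applied to a subsystem.
2. Let $\Gamma$ be a pure state of $SR$, and let $\omega$ be a state of $S'R$ with $\omega_R=\Gamma_R$. Then $\omega=(V\Gamma)_{S'R}$ for some isometry $V:S\to S'E$.
3. (Steering.) If $\Gamma$ is a pure state of $SR$ and $\sigma\le\Gamma_S$, then $\sigma=h\Gamma$ for some effect $h$ on $R$.
4. (Dilation.) Given a channel $T:S\to S'$ and finitely many states $X_j$ of systems $SR_j$, there is an isometry $V:S\to S'E$ with $u_EVX_j=TX_j$ for all $j$.

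*Proof.* See appendix A.1. ∎

A *register* is a tensor power $C$ of $F$. It has pure states $f_w$ and a measurement $(d_w)$, indexed by bit strings $w$. We write $\mathbf 0$ for the zero string. A state is *classical on $C$* when its marginal on $C$ is a mixture of the $f_w$.

**Lemma 7.** If $\Psi$ is pure and classical on $C$, then each nonzero $d_w\Psi$ is a multiple of a pure state.

*Proof.* See appendix A.2. ∎

### 3.2 Controlling Channels

A random choice between channels can be made to run on purified coins. Lee and Selby [11] construct controlled transformations under additional axioms; the following weaker version needs none.

**Lemma 8.** Let $T_w:A\to B$ be channels indexed by $w\in\{0,1\}^m$. Let $\alpha,\beta$ be pure states with $T_w\alpha=\beta$ for all $w$, and let $X$ be a state of $AR$. There is a channel $W:A\to B\,(FG)^m$ with
$$W\alpha=\beta\otimes\eta^{\otimes m},\qquad u_{G^m}WX=2^{-m}\sum_w T_wX\otimes f_w .$$

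*Proof.* Dilate $2^{-m}\sum_wT_w\otimes f_w$ on $\alpha$ and $X$ to an isometry $V:A\to BF^mE$. Then $V\alpha=\beta\otimes\eta'$, where $\eta'$ purifies the uniform mixture of the $f_w$. By Lemma 6(2), some channel $E\to G^m$ sends $\eta'$ to $\eta^{\otimes m}$. Compose it with $V$. ∎

As a first consequence, stability spreads from $\eta$ to all pure states, uniformly. Let $\delta(\varepsilon)$ be the supremum of $\|\omega-\gamma\otimes\omega_R\|$ over all systems $S,R$, all pure states $\gamma$ of $S$, and all states $\omega$ of $SR$ with $\|\omega_S-\gamma\|\le\varepsilon$.

**Proposition 9.** $\delta(\varepsilon)\to0$ as $\varepsilon\to0$.

*Proof.* Apply Lemma 8 with $T_0$ the identity of $SS$, $T_1$ the swap, $\alpha=\beta=\gamma\otimes\gamma$ and $X=\omega\otimes\gamma$. The marginal of $WX$ on $FG$ is within $\varepsilon$ of $\eta$. Since $\eta$ is stable, $WX$ is within $\delta_0$ of a state $\eta\otimes Z$, where $\delta_0$ depends only on $\varepsilon$ and tends to 0 with it.

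Applying $d_i\otimes u_G$ shows that $\frac12T_iX$ is within $\delta_0$ of $\frac12Z$. Hence $\|T_0X-T_1X\|\le4\delta_0$. Discarding the second copy of $S$ gives $\|\omega-\gamma\otimes\omega_R\|\le4\delta_0$. ∎

From now on, "by stability" refers to the following form of this result. Suppose weighted states $\omega_n$ of $S_nR_n$ satisfy $(\omega_n)_{S_n}\approx s\gamma_n$, with $\gamma_n$ pure and $s\ge0$ fixed. Then $\omega_n\approx\gamma_n\otimes(\omega_n)_{R_n}$. This follows by normalizing if $s>0$, and is trivial if $s=0$.

**Corollary 10.** If a finite mixture $\sum_w p_w\rho_w$ is within $\varepsilon$ of a pure state $\gamma$, then $\sum_wp_w\|\rho_w-\gamma\|\le\delta(\varepsilon)$.

*Proof.* By definition of $\delta$, the vector $\sum_wp_w(\rho_w-\gamma)\otimes f_w$ has norm at most $\delta(\varepsilon)$. Evaluate it on the effect $\sum_we_w\otimes d_w$ and take the supremum over each $e_w$. ∎

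### 3.3 Testing Pure States

So far, the only effects known to vanish on a state are those that read registers. In fact every pure state can be tested with almost no false alarms.

**Proposition 11.** For every $a>0$ there is $b>0$ with the following property. If $\gamma$ is pure and $\rho$ is a state with $\|\rho-\gamma\|\ge a$, then there are effects $h$ with $h(\rho)\ge b$ and $h(\gamma)$ arbitrarily small.

*Proof.* We hide the input at a random position among copies of $\gamma$ and check whether the coins have been disturbed; see appendix A.3. ∎

**Note.** Testing a quantum state by permuting it with reference copies is a familiar device, used for instance in [9].

## 4 Transition Probabilities

### 4.1 Probes

The next definition is a limiting form of Mielnik's transition probability [13].

**Definition 12.** For a pure state $\gamma$ and a weighted state $\sigma$ of $S$, let
$$[\gamma,\sigma]=\lim_{\varepsilon\to0}\ \inf\{e(\sigma): e\text{ an effect},\ e(\gamma)\ge1-\varepsilon\}.$$
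Let $\Gamma$ be a pure state of $SR$. A *probe for $\gamma$ on $\Gamma$* is a sequence of effects $e_n$ on $S$ such that
$$e_n(\gamma)\to1\qquad\text{and}\qquad e_n\Gamma\otimes\kappa_n\approx s\beta_n$$
for some $s>0$ and some pure states $\kappa_n,\beta_n$.

Every sequence of effects with $e_n(\gamma)\to1$ satisfies $\liminf e_n(\sigma)\ge[\gamma,\sigma]$, and some such sequence has $e_n(\sigma)\to[\gamma,\sigma]$. Clearly $[\gamma,\gamma]=1$. For an isometry $V$ we have $[V\gamma,V\sigma]=[\gamma,\sigma]$, because effects can be pulled back along $V$ and along its left inverse.

Probes play the role of rank-one projections.

**Proposition 13.** If $s=[\gamma,\Gamma_S]$ is positive, there is a probe for $\gamma$ on $\Gamma$ with this value of $s$.

*Proof.* A minimizing sequence that was not a probe could be improved by Proposition 11; see appendix A.4. ∎

### 4.2 The Swap Test

Write $d_i\eta=\frac12\chi_i$, and let
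$$\Delta=\tfrac12(f_0\otimes\chi_0+f_1\otimes\chi_1)$$
be the state of the coin after it has been read. It is mixed, so $\Delta\ne\eta$.

Let $\Gamma$ be a pure state of $SR$, and let $\varphi$ be a pure state contained in $\Gamma_S$. Apply Lemma 8 to the identity and the swap of $SS$, with $\alpha=\beta=\varphi\otimes\varphi$ and $X=\Gamma\otimes\Gamma$. Discarding $SS$ from the output of $W$ gives a channel $\Theta:SS\to FG$ with $\Theta(\varphi\otimes\varphi)=\eta$. We call it a *swap test based at $\varphi$*, after its quantum counterpart [3].

**Proposition 14.** Let $\gamma$ and $\rho$ be states contained in $\Gamma_S$, with $\gamma$ pure. Every probe for $\gamma$ on $\Gamma$ satisfies $e_n(\rho)\to[\gamma,\rho]$. Moreover,
$$\Theta(\rho\otimes\gamma)-\Delta=\Theta(\gamma\otimes\rho)-\Delta=[\gamma,\rho]\,\big(\Theta(\gamma\otimes\gamma)-\Delta\big).$$

*Proof.* By applying the probe to both outputs of the random swap; see appendix A.5. ∎

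Put $c=3/\|\eta-\Delta\|$.

**Theorem 15.** Let $\varphi,\psi$ be pure states of $S$.

1. $[\varphi,-]$ extends to a linear functional of norm at most 1.
2. $[\varphi,\psi]=[\psi,\varphi]$.
3. $|[\varphi,\rho]-[\psi,\rho]|\le c\,\|\varphi-\psi\|$ for every state $\rho$.

*Proof.* Let $\Gamma$ purify the average of $\varphi$, $\psi$ and finitely many other given states. Then $[\varphi,\Gamma_S]>0$, so $\varphi$ has a probe on $\Gamma$. By Proposition 14, $[\varphi,-]$ is a pointwise limit of effects on the states contained in $\Gamma_S$. This proves (1).

Take a swap test based at $\varphi$. Computing $\Theta(\psi\otimes\varphi)$ in both ways gives
$$[\varphi,\psi]\,\eta=[\psi,\varphi]\,\Theta(\psi\otimes\psi)+\big([\varphi,\psi]-[\psi,\varphi]\big)\Delta .$$
The pure state $\eta$ does not contain $\Delta$, so $[\varphi,\psi]\le[\psi,\varphi]$. Exchanging the roles of $\varphi$ and $\psi$ proves (2).

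Finally, $\Theta(\rho\otimes\varphi)$ and $\Theta(\rho\otimes\psi)$ are within $\|\varphi-\psi\|$ of each other, and $\Theta(\psi\otimes\psi)$ is within $2\|\varphi-\psi\|$ of $\eta$. Proposition 14 then gives $|[\varphi,\rho]-[\psi,\rho]|\cdot\|\eta-\Delta\|\le3\|\varphi-\psi\|$. ∎

**Note.** Symmetry of transition probabilities is one of the axioms used by Alfsen and Shultz [1] to characterize the state spaces of Jordan algebras. Here it is a theorem.

We will need two explicit values.

**Proposition 16.** Let $\Psi$ be a pure state of $SC$ that is classical on the register $C$. Suppose $d_{\mathbf 0}\Psi=q\Psi^0$, with $q>0$ and $\Psi^0$ a state. Let $C'$ be a copy of $C$, and let $\tau$ swap $C$ with $C'$. Then
$$[\Psi^0\otimes f_{\mathbf 0},\Psi]=q,\qquad [\Psi\otimes f_{\mathbf 0},\ \tau(\Psi\otimes f_{\mathbf 0})]=q^2 .$$

*Proof.* We first claim that
$$[\gamma\otimes f_{\mathbf 0},X]=[\gamma,d_{\mathbf 0}X]$$
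whenever $\gamma$ is pure and $X$ is classical on the register being read. Let $\Gamma$ purify $\frac12(\gamma\otimes f_{\mathbf 0}+X)$. By Lemma 7, $d_{\mathbf 0}\Gamma$ is a multiple of a pure state $\Gamma'$, whose marginal contains $\gamma$ and $d_{\mathbf 0}X$. If $(e_n)$ is a probe for $\gamma$ on $\Gamma'$, then $(e_n\otimes d_{\mathbf 0})$ is a probe for $\gamma\otimes f_{\mathbf 0}$ on $\Gamma$. By Proposition 14, both sides of the claim equal $\lim e_n(d_{\mathbf 0}X)$.

The state $\Psi^0$ is pure by Lemma 7, so the claim gives the first value. Applied to the register $C'$, it turns the second expression into $[\Psi,\ q\,\Psi^0\otimes f_{\mathbf 0}]$. This equals $q^2$ by symmetry. ∎

### 4.3 Positivity

We now show that transition probabilities define an inner product to first order around a pure state. The reason is that mixtures of nearby pure states have a large pure component.

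**Lemma 17.** Let $\rho$ be a state with $[\gamma,\rho]\ge s>0$, and let $\varepsilon>0$. There are pure states $\kappa,\alpha$ and a state $\alpha'$ with
$$\|\rho\otimes\kappa-s\alpha-(1-s)\alpha'\|\le\varepsilon .$$

*Proof.* Let $\Gamma$ purify $\rho$ on $SR$. By Proposition 13 there is a probe with $e_n\Gamma\otimes\kappa_n\approx[\gamma,\rho]\beta_n$. Since $e_n\Gamma\le\Gamma_R$, we can fix $n$ such that $s'=[\beta_n,\Gamma_R\otimes\kappa_n]$ is positive and at least $s-\varepsilon/4$.

Apply Proposition 13 again, to $\beta_n$ and the pure state $\Gamma\otimes\kappa_n$, leaving $S$ unmeasured. This gives a weighted state $\sigma\le\rho$ and pure states $\kappa,\alpha$ with $\|\sigma\otimes\kappa-s'\alpha\|\le\varepsilon/4$. So $\rho\otimes\kappa$ is within $\varepsilon/2$ of $s\alpha+y$ for some weighted state $y$. The weight of $y$ is then within $\varepsilon/2$ of $1-s$, and we choose $\alpha'$ with $y=u(y)\alpha'$. ∎

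**Proposition 18.** Let $0<t<1$, and let $\gamma,\psi_1,\dots,\psi_n$ be pure states with $[\gamma,\psi_j]=1-t$ and $\|\psi_j-\gamma\|\le\lambda$. For all real numbers $r_j$,
$$\sum_{j,l}r_jr_l\big([\psi_j,\psi_l]-1+2t\big)\ \ge\ -6ct(\lambda+t)\Big(\sum_j|r_j|\Big)^2 .$$

*Proof.* We may assume $\sum_j|r_j|=1$. Put
$$x=\sum_jr_j(\psi_j-\gamma),\qquad L=\sum_jr_j\big([\psi_j,-]-[\gamma,-]\big).$$
The left-hand side is $L(x)$. We can write $x=\rho-\sigma$, where $\rho$ and $\sigma$ are mixtures of $\gamma$ and the $\psi_j$.

Apply Lemma 17 to $\rho$ and to $\sigma$, with $s=1-t$. Tensor all states with the resulting ancillas, which changes neither norms nor transition probabilities. We obtain pure states $\alpha,\beta$ and states $\alpha',\beta'$ with
$$\|x-(1-t)(\alpha-\beta)-t(\alpha'-\beta')\|\le2\varepsilon,\qquad\|\alpha-\beta\|\le2(\lambda+t+\varepsilon).$$

Let $L'=[\alpha,-]-[\beta,-]$. By Theorem 15, both $L$ and $L'$ have norm at most 2. On states, $|L|\le c\lambda$ and $|L'|\le2c(\lambda+t+\varepsilon)$. Hence
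$$\begin{aligned}L(x)&\ge(1-t)\,L(\alpha-\beta)-2ct\lambda-4\varepsilon,\\ L'(x)&\ge(1-t)\,L'(\alpha-\beta)-4ct(\lambda+t+\varepsilon)-4\varepsilon .\end{aligned}$$
By symmetry, $L(\alpha-\beta)=L'(x)$ and $L'(\alpha-\beta)=2-2[\alpha,\beta]\ge0$. Combine these and let $\varepsilon\to0$. ∎

## 5 Characterizing the Correlations

### 5.1 A Representation Theorem

**Theorem 19** (Representation theorem). Every correlation of a theory with stable purification lies in $C_{qc}$.

*Proof.* Let $p$ arise from a state $\rho$ of $A_1\cdots A_N$ and measurements $(e^{i,x}_a)_a$. Fix an integer $m\ge2$. Let $\mathcal G$ be the direct product, over the parties, of the free product of one copy of $\mathbb Z_m^k$ for each setting. We construct a positive definite function on $\mathcal G$.

*Diluting the experiment.* Let $0<t<1$ and give party $i$ a bit $F_i$. Let $\Omega$ purify
$$\rho\otimes\big((1-t)f_{0\cdots0}+t\,f_{1\cdots1}\big),$$
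and put $\gamma=f_{\mathbf 0}\otimes d_{\mathbf 0}\Omega/(1-t)$. This state is pure by Lemma 7, and $[\gamma,\Omega]=1-t$ by Proposition 16. The marginal of $\Omega$ on the bits is within $t$ of $f_{\mathbf 0}$, and its marginal on the remaining systems is within $t$ of that of $\gamma$. So $\|\Omega-\gamma\|\le\lambda:=\delta(t)+t$.

*Making it reversible.* Let $w(a)\in\{0,1\}^k$ have a single 1, in position $a$. Consider the channel
$$T^{i,x}=f_{\mathbf 0}\circ(u\otimes d_0)+\sum_af_{w(a)}\circ(e^{i,x}_a\otimes d_1)\ :\ A_iF_i\to F^k .$$
Dilate it on $\Omega$ and $\gamma$ to an isometry $U^{i,x}\circ(\mathrm{id}\otimes\kappa^{i,x})$. Give party $i$ all the ancillas $\kappa^{i,x}$, together with $k(m-1)$ spare bits in the state $f_0$. We tensor $\Omega$ and $\gamma$ with these pure states and keep their names.

Arrange each of the $k$ output bits of $U^{i,x}$ in a ring with $m-1$ spare bits. The group $\mathbb Z_m^k$ acts by rotating the $k$ rings. Conjugating by $U^{i,x}$ gives an action on the system of party $i$. Different parties act on different systems, so $\mathcal G$ acts by reversible channels.

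This action fixes $\gamma$. Indeed, in $U^{i,x}\gamma$ all the ring bits of party $i$ are in the pure state $f_0$, and are therefore uncorrelated with everything else.

*Taking the limit.* It follows that $[\gamma,g\Omega]=1-t$ and $\|g\Omega-\gamma\|\le\lambda$ for all $g\in\mathcal G$. Define
$$\phi_t(g)=\frac{[\Omega,g\Omega]-1+2t}{2t}.$$
Then $\phi_t(1)=1$, $\phi_t\le1$ and $\phi_t(g^{-1})=\phi_t(g)$. Since $[g\Omega,h\Omega]=[\Omega,g^{-1}h\Omega]$, Proposition 18 gives
$$\sum_{g,h}r_gr_h\,\phi_t(g^{-1}h)\ge-3c(\lambda+t)\Big(\sum_g|r_g|\Big)^2$$
for every finitely supported real family $(r_g)$. Taking two terms shows that $\phi_t$ is bounded below uniformly in $t$. By Proposition 9, the right-hand side tends to 0 with $t$.

The group $\mathcal G$ is countable and does not depend on $t$. So along some sequence $t\to0$, the functions $\phi_t$ converge pointwise to a positive definite function $\phi$. The GNS construction gives a unitary representation $\pi$ and a unit vector $\xi$ with $\phi(g)=\langle\xi,\pi(g)\xi\rangle$.

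*Recovering the statistics.* Fix settings $\mathbf x$, and let $g=(g_{i,a})$ lie in the corresponding subgroup $(\mathbb Z_m^k)^N$. Consider the pure state $\Psi=U^{1,x_1}\cdots U^{N,x_N}\Omega$. After its environment is discarded, each dilation agrees with $T^{i,x_i}$ on $\Omega$, and it commutes with the channels of the other parties. So the marginal of $\Psi$ on the output bits is
$$(1-t)f_{\mathbf 0}+t\sum_{\mathbf a}p(\mathbf a|\mathbf x)\,f_{w(a_1)}\otimes\cdots\otimes f_{w(a_N)}.$$

The spare bits are all in the state $f_0$. Rotating the rings by $g$ therefore has the same result on $\Psi$ as swapping the output bits that have $g_{i,a}\ne0$ with spare bits. Let $q$ be the probability, under $p(\cdot|\mathbf x)$, that $g_{i,a_i}\neq0$ for some $i$. Proposition 16 gives $[\Omega,g\Omega]=(1-tq)^2$. Hence
$$\phi(g)=1-q=\sum_{\mathbf a}p(\mathbf a|\mathbf x)\prod_i\mathbb 1\{g_{i,a_i}=0\}.\tag{1}$$

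*Defining the measurements.* Let $P^{i,x}_a$ be the average of $\pi$ over the $a$-th cyclic factor belonging to $(i,x)$, and put
$$E^{i,x}_a=(1-P^{i,x}_a)\prod_{b\ne a}P^{i,x}_b .$$
For fixed $(i,x)$ these are mutually orthogonal projections, and those of different parties commute.

The functional $g\mapsto\mathbb 1\{g_b=0\}$ on the group algebra of $\mathbb Z_m^k$ is the canonical trace on the $b$-th factor, tensored with the trivial character on the others. On the element defining $E_a$ it takes the value $(1-\frac1m)\delta_{ab}$. So (1) gives
$$\langle\xi,E^{1,x_1}_{a_1}\cdots E^{N,x_N}_{a_N}\xi\rangle=(1-\tfrac1m)^N\,p(\mathbf a|\mathbf x).$$

Add $1-\sum_aE^{i,x}_a$ to the first outcome of each measurement. This yields a correlation $p_m\in C_{qc}$ with $p_m\ge(1-\frac1m)^Np$ entrywise. Both are normalized, so $p_m\to p$. As $C_{qc}$ is closed, $p\in C_{qc}$. ∎

### 5.2 The Converse

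**Theorem 20.** Every $p\in C_{qc}$ is a correlation of some theory with stable purification.

*Proof.* Systems are finite sets of sites. They are occupied by bosons with $N$ legs, each leg sitting at one site, and the internal space of a boson is the Hilbert space of $p$. Holding the $i$-th leg gives access to the operators of party $i$. See appendix A.6 for the construction. ∎

## 6 Applications

### 6.1 Bounds on Nonlocality

**Corollary 21.** A correlation occurs in a theory with stable purification iff it is a commuting-operator correlation.

In particular, such theories obey Tsirelson's bound [19], along with every other Bell-type inequality valid for commuting operators. They cannot realize the almost quantum correlations [15] that lie outside $C_{qc}$.

The corollary also shows what purification cannot do. Ji et al. [10] prove that some bipartite correlation in $C_{qc}$ is not a limit of quantum correlations on tensor products of Hilbert spaces. By Theorem 20, stable purification allows this correlation. So it does not imply the tensor product formalism, even at the level of Bell experiments.

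### 6.2 Finite-Dimensional Theories

Recall that *local tomography* means that product effects separate the states of composite systems.

**Proposition 22.** In a theory with purification, all pure states of $A$ are stable in either of the following cases.

1. The theory is locally tomographic, and the states of $A$ form a finite-dimensional compact set.
2. There is a system $B$ such that every state of $A$ has a purification on $AB$, and the states of $AB$ form a compact set.

*Proof.* See appendix A.7. ∎

Theorem 19 needs one of these conditions only for the single system $A=FG$. The first case is the usual setting of reconstructions. The second makes no tomographic assumption. It covers finite-dimensional theories with closed state spaces in which each system has a fixed purifying system, such as the conjugate systems of [5].

## 7 Conclusion and Future Work

We have shown that purification, with one stable state, allows exactly the commuting-operator correlations. Along the way it supplied approximate rank-one effects and symmetric transition probabilities, which are often postulated.

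The main remaining question is whether stability can be removed. We know of no theory with purification in which it fails, but our proof relies on it from Proposition 9 onwards.

Purification also constrains the states and transformations of a theory, and not only its input-output statistics. Our result therefore leaves open whether a fully device-independent principle can single out $C_{qc}$.

Finally, one can ask the same question for networks with several independent sources. Our dilution switches all parties on together, so a different construction would be needed to keep the sources independent.

## A Proofs

### A.1 Consequences of Purification (Lemma 6)

*Proof.* This proof does not use stability.

(1) Let $\Psi$ purify $\omega$. Both $\Psi$ and $\omega_A$ itself purify $\omega_A$. So $\Psi\otimes\kappa'=\omega_A\otimes U\kappa$ for suitable $U,\kappa,\kappa'$, and discarding shows that $\omega$ is a product.

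If $\alpha$ and $\beta$ are pure, any state contained in $\alpha\otimes\beta$ has marginals $\alpha$ and $\beta$, and so equals $\alpha\otimes\beta$. Conversely, a decomposition of one factor decomposes the product. The claim about isometries follows, since reversible channels preserve extreme points.

(2) Purify $\omega$, and apply the second condition of Definition 3 to this state and $\Gamma$.

(3) By (2), with the roles of $S$ and $R$ exchanged, some channel $R\to F$ sends $\Gamma$ to $\sigma\otimes f_0+(\Gamma_S-\sigma)\otimes f_1$. Compose it with $d_0$.

(4) Index the states by distinct bit strings. Let $Y$ be the average over $j$ of the states
$$X_j\otimes\bigotimes_{l\ne j}(X_l)_{R_l}\otimes f_j,$$
and let $\Gamma$ purify $Y_S$ on $SR$. By (2), $Y$ is obtained from $\Gamma$ by a channel on $R$. Reading $j$, discarding and rescaling, we get $X_j=Q_j\Gamma$ for some arrow $Q_j:R\to R_j$.

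By (2) again, there is an isometry $V$ with $u_EV\Gamma=T\Gamma$. Apply $Q_j$ to both sides. ∎

### A.2 Reading a Register Preserves Purity (Lemma 7)

*Proof.* Let $\Psi$ be a state of $CA$, and write $d_w\Psi=q\sigma$ with $q>0$ and $\sigma$ a state. Then $qf_w\le\Psi_C$, so steering gives an effect $h$ on $A$ with $h\Psi=qf_w$. Reading $C$ in this equation shows that $h(\sigma)=1$ and $h(\Psi_A-q\sigma)=0$.

Let $\Phi$ purify $\sigma$ on $AH$. The weighted state $(u-h)\Phi$ has weight 0, so $h\Phi=\Phi_H$. The state
$$\omega=q\,\Phi\otimes f_0+(\Psi_A-q\sigma)\otimes\Phi_H\otimes f_1$$
has marginal $\Psi_A$. Hence there is an isometry $V:C\to HFE$ with $u_EV\Psi=\omega$. Then $d_0V\Psi$ has marginal $q\Phi$, so it equals $q\,\Phi\otimes\zeta$ for some state $\zeta$ of $E$.

Now $qVf_w=hV\Psi$, whose marginal on $HF$ is $h\omega=q\,\Phi_H\otimes f_0$. Since $f_0$ is pure,
$$Vf_w=f_0\otimes d_0Vf_w=f_0\otimes\Phi_H\otimes\zeta .$$
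The left-hand side is pure, so $\Phi_H$ is pure. Therefore $\Phi=\sigma\otimes\Phi_H$, and $\sigma$ is pure. ∎

### A.3 One-Sided Tests (Proposition 11)

*Proof.* Choose $\varepsilon>0$ with $\delta(4\delta(\varepsilon))<a$. Take $2^m$ copies of the system of $\gamma$, indexed by $w\in\{0,1\}^m$. Let $T_w$ put its input at position $w$ and prepare $\gamma$ at all other positions. Apply Lemma 8 with $\alpha=\gamma$, $\beta=\gamma^{\otimes2^m}$ and $X=\rho$. Let $\theta_j$ be the marginal of $W\rho$ on the $j$-th copy of $FG$.

We claim that $\|\theta_j-\eta\|>\varepsilon$. Otherwise $W\rho$ is within $\delta(\varepsilon)$ of a product of $\eta$ with a state of the other systems. Reading the $j$-th bit then shows that the two states
$$\sigma_i=2^{1-m}\sum_{w:\,w_j=i}T_w\rho\qquad(i=0,1)$$
are within $4\delta(\varepsilon)$ of each other. Keep only the positions with $w_j=0$. Then $\sigma_1$ becomes the pure state $\gamma^{\otimes2^{m-1}}$, and $\sigma_0$ becomes a mixture of states that are each at distance at least $a$ from it. Corollary 10 gives $a\le\delta(4\delta(\varepsilon))$, a contradiction.

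Choose effects $e_j$ with $e_j(\theta_j)-e_j(\eta)\ge\varepsilon$. After applying $W$, measure $(e_j,u-e_j)$ on the $j$-th coin, for every $j$. Let $Z_j\in\{0,1\}$ indicate the outcome $e_j$, and put
$$Z=\frac1m\sum_j\big(Z_j-e_j(\eta)\big).$$
Let $h$ be the effect of the event $Z\ge\varepsilon/2$.

On input $\gamma$, the $Z_j$ are independent and $Z$ has mean 0. So $h(\gamma)\le1/(m\varepsilon^2)$ by Chebyshev's inequality. On input $\rho$, the mean of $Z$ is at least $\varepsilon$, and $Z\le1$. So $h(\rho)\ge\varepsilon/2$. Take $b=\varepsilon/2$ and $m$ large. ∎

### A.4 Probes Exist (Proposition 13)

*Proof.* Take effects with $e_n(\gamma)\to1$ and $s_n:=e_n(\Gamma_S)\to s$. We may assume $s_n>0$. Dilate the channel $f_0\circ e_n+f_1\circ(u-e_n)$ on $\Gamma$ and $\gamma$, to an isometry $V_n:S\to FE_n$. Put
$$T_n=f_0\circ d_0\circ V_n,\qquad \kappa_n=V_n\gamma .$$
The state $\kappa_n$ is pure and its marginal on $F$ tends to $f_0$. By stability, $T_n\gamma\approx\kappa_n$. The state $V_n\Gamma$ is pure and classical on $F$. By Lemma 7, $T_n\Gamma=s_n\beta_n$ for a pure state $\beta_n$ of $FE_nR$.

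Let $\rho_n$ be the marginal of $\beta_n$ on $FE_n$. We claim that $\rho_n\approx\kappa_n$. If not, Proposition 11 gives $b>0$ and, along a subsequence, effects $h_n$ with $h_n(\kappa_n)\to0$ and $h_n(\rho_n)\ge b$. The effects $e_n'=(u-h_n)\circ T_n$ then satisfy
$$e'_n(\gamma)\to1,\qquad e'_n(\Gamma_S)\le(1-b)s_n\to(1-b)s<s,$$
contradicting the definition of $s$.

By stability, $\beta_n\approx\kappa_n\otimes(\beta_n)_R$. Since $s_n(\beta_n)_R=e_n\Gamma$, we conclude that $e_n\Gamma\otimes\kappa_n\approx s\beta_n$. ∎

### A.5 The Swap Test (Proposition 14)

*Proof.* Let $W$ be the channel that defines $\Theta$, and let $T_0,T_1$ be the identity and the swap. For $X=\Gamma\otimes\Gamma$ we claim that
$$u_GWX=\tfrac12\sum_iT_iX\otimes f_i,\qquad d_iWX=\tfrac12\,T_iX\otimes\chi_i .\tag{2}$$
The first equation is Lemma 8. Since $T_iX$ is pure, it implies the second with some state in place of $\chi_i$. Steering both copies of $\Gamma$ to $\varphi$ shows that this state is $\chi_i$. By steering, (2) also holds when $X$ is any product of two states contained in $\Gamma_S$.

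*Arbitrary sequences.* Let $e_n$ be any effects with $e_n(\gamma)\to1$ and $e_n(\rho)\to r$. Write $\bar e_n=u-e_n$ and $Y=W(\rho\otimes\gamma)$. By (2), the marginal of $(\bar e_n\otimes e_n)Y$ on $F$ tends to $\frac{1-r}2f_0$, and its image under $d_0$ tends to $\frac{1-r}2\chi_0$. By stability,
$$(\bar e_n\otimes e_n)Y\to\tfrac{1-r}2\,f_0\otimes\chi_0 .$$
In the same way, $(e_n\otimes\bar e_n)Y\to\frac{1-r}2f_1\otimes\chi_1$. The weight of $(\bar e_n\otimes\bar e_n)Y$ is $\bar e_n(\rho)\bar e_n(\gamma)$, which tends to 0. Subtracting these three terms from $\Theta(\rho\otimes\gamma)$ gives
$$(e_n\otimes e_n)W(\rho\otimes\gamma)\to\Theta(\rho\otimes\gamma)-(1-r)\Delta .\tag{3}$$

*Probes.* Now let $(e_n)$ be a probe for $\gamma$ on $\Gamma$. One exists by Proposition 13, since $\Gamma_S$ contains $\gamma$. Pass to any subsequence along which $e_n(\rho)$ converges, say to $r$.

Put $Z_n=(e_n\otimes e_n)W(\Gamma\otimes\Gamma)$. The effect $e_n\otimes e_n$ is invariant under the swap, so the marginal of $Z_n$ on $RR$ is $e_n\Gamma\otimes e_n\Gamma$. After tensoring with $\kappa_n\otimes\kappa_n$, this marginal is $\approx s^2\beta_n\otimes\beta_n$. Applying stability and then discarding the ancillas, we obtain
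$$Z_n\approx\theta_n\otimes e_n\Gamma\otimes e_n\Gamma,\qquad\text{where }\theta_n=s^{-2}(Z_n)_{FG}.$$
Steering gives
$$(e_n\otimes e_n)W(\rho\otimes\gamma)\approx r\,\theta_n,\qquad(e_n\otimes e_n)W(\gamma\otimes\gamma)\approx\theta_n .$$
By (3) with $\gamma$ in place of $\rho$, the second relation says that $\theta_n\to\Theta(\gamma\otimes\gamma)$. The first relation and (3) then give
$$\Theta(\rho\otimes\gamma)=r\,\Theta(\gamma\otimes\gamma)+(1-r)\Delta .\tag{4}$$
The same argument applies to $\Theta(\gamma\otimes\rho)$.

*The value of $r$.* Put $r'=[\gamma,\rho]$, so that $r\ge r'$. Neither number depends on the swap test, so to compare them we may use one based at $\gamma$. Apply (3) to a sequence that attains $r'$, and substitute (4). This gives weighted states $y_n$ with
$$y_n+(r-r')\Delta\to r\eta .$$
If $r>r'$, Corollary 10 forces $\Delta=\eta$, which is false. So every limit point of $e_n(\rho)$ equals $[\gamma,\rho]$, and (4) is the stated formula. ∎

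### A.6 A Theory for Each Correlation (Theorem 20)

We obtain uniqueness of purifications from Haag duality; the two are equivalent by [12]. We use the commutation theorem $(M\bar\otimes M_1)'=M'\bar\otimes M_1'$ for von Neumann algebras [18, Theorem IV.5.9].

For a von Neumann algebra $\mathcal N$ on $K$, consider the algebra
$$\mathcal N^s=\bigoplus_{r\ge0}(\mathcal N^{\bar\otimes r})^{S_r}\big|_{\mathrm{Sym}^rK}$$
on the symmetric Fock space $\mathrm{Fock}(K)$.

**Lemma 23.** The algebra $\mathcal N^s$ is generated by the second quantizations $\bigoplus_rv^{\otimes r}$ of the unitaries $v\in\mathcal N$. Its commutant is $(\mathcal N')^s$.

*Proof.* Scalar unitaries generate the projections onto the sectors, so we may fix $r$. For self-adjoint $h\in\mathcal N$, the closed span of the $v^{\otimes r}$ contains $(e^{zh})^{\otimes r}$ for imaginary $z$, and hence by analyticity for all $z$. So it contains $b^{\otimes r}$ for every positive invertible $b\in\mathcal N$. By polarization it contains all symmetrized elementary tensors, and these span a weakly dense subspace of $(\mathcal N^{\bar\otimes r})^{S_r}$.

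On $K^{\otimes r}$, the commutant of $(\mathcal N^{\bar\otimes r})^{S_r}$ is generated by $(\mathcal N')^{\bar\otimes r}$ and $S_r$. Compressing by the symmetrizer $P$ leaves $P(\mathcal N')^{\bar\otimes r}P$, which is the $r$-th summand of $(\mathcal N')^s$. ∎

*Proof (Theorem 20).* Let $p$ be given by $\xi\in H$ and projections $E^{i,x}_a$. Let $M_i$ be the von Neumann algebra generated by the projections of party $i$. Replace $H$, $\xi$ and $M_i$ by $H\otimes L^2[0,1]$, $\xi\otimes1$ and $M_i\bar\otimes L^\infty[0,1]$. The $M_i$ still commute.

For $J\subseteq[N]=\{1,\dots,N\}$, put
$$M_J=\bigvee_{i\in J}M_i\ \text{ if }N\notin J,\qquad M_J=(M_{J^c})'\ \text{ if }N\in J.$$
Then $M_{J^c}=M_J'$, the algebra $M_J$ increases with $J$, and $M_i\subseteq M_J$ for $i\in J$. In particular, disjoint sets have commuting algebras.

*Local algebras.* For a countable set $W$ of sites, put
$$K(W)=\ell^2(W^N)\otimes H,\qquad \mathcal F(W)=\mathrm{Fock}(K(W)).$$
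Given $X\subseteq W$, sort particles by the set $J$ of legs that lie in $X$:
$$K(W)=\bigoplus_JK_J,\qquad K_J=\ell^2(X^J)\otimes H\otimes\ell^2\big((W\setminus X)^{J^c}\big).$$
Call $J$, and the particles in $K_J$, *crossing* if $J\neq\emptyset,[N]$. Let $\mathcal N_J=B(\ell^2(X^J))\bar\otimes M_J\otimes1$. We have
$$\mathcal F(W)=\mathcal F(X)\otimes\bigotimes_{J\text{ crossing}}\mathrm{Fock}(K_J)\otimes\mathcal F(W\setminus X),$$
and we define
$$\mathcal A_W(X)=B(\mathcal F(X))\ \bar\otimes\ \overline{\bigotimes_{J\text{ crossing}}}\,\mathcal N_J^s\ \otimes1 .$$
Lemma 23 gives Haag duality: $\mathcal A_W(X)'=\mathcal A_W(W\setminus X)$. It also shows that $\mathcal A_W(X)$ has two kinds of generators:

- the Weyl operators of vectors in $K(X)$;
- the second quantizations of unitaries $\bigoplus_Jv_J$ with $v_J\in\mathcal N_J$ and $v_\emptyset=1$.

For disjoint $X$ and $Y$, the generators commute. Indeed $K(X)\perp K(Y)$, the unitaries of each set fix the one-particle space of the other, and the two families of unitaries act on disjoint sets of legs. Together with duality, this shows that $\mathcal A_W(X)$ increases with $X$.

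For finite $X$, put $\mathcal A(X)=\mathcal A_{X\sqcup\mathbb N}(X)$. For countable $W\supseteq X$, an injection $W\setminus X\to\mathbb N$ identifies $\mathcal F(W)$ with an invariant subspace. Restriction gives a normal surjection $\mathcal A(X)\to\mathcal A_W(X)$. On generators, and hence everywhere, it is independent of the injection and compatible with enlarging $X$ or $W$. We may thus let $\mathcal A(X)$ act on every such $\mathcal F(W)$.

*States.* Systems are finite sets, with disjoint union as tensor. A weighted state of $X$ is a functional $\langle\psi,(-)\psi\rangle$ on $\mathcal A(X)$, where $\psi\in\mathcal F(X\sqcup Z)$ and $Z$ is finite.

Suppose that $\psi$ and $\psi'$ give the same functional. By adding empty sites, we may assume that they have the same $Z$. The map $a\psi\mapsto a\psi'$ extends to a partial isometry in the commutant of $\mathcal A(X)$. By duality, it lifts to a contraction $v$ with
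$$v\in\mathcal A(Z),\qquad v\psi=\psi',\qquad v^*\psi'=\psi .\tag{5}$$

*Arrows.* An arrow $X\to Y$ is given by a finite set $Z$, an operator $a\in\mathcal A(X\sqcup Z)$ and an injection $Y\to X\sqcup Z$. It acts on the weighted states of $X\sqcup R$ as follows: add the empty sites $Z$, apply $a$ to a representing vector, and restrict to $Y\sqcup R$. This is well defined by (5), because $v$ commutes with all the operators involved. We identify arrows that act in the same way for every $R$.

Composition and tensor are given by multiplying operators. The interchange law holds because disjoint sets have commuting algebras. So we obtain a symmetric monoidal category, in which discarding is given by $a=1$.

To add two arrows with operators $a,a'$, first give them the same $Z$ and the same injection. This is possible because the permutations of $X\sqcup Z$ act by elements of $\mathcal A(X\sqcup Z)$. Take a new site $z$, with vacuum $o_0$ and a unit vector $o_1\perp o_0$ in $\mathcal F(\{z\})$. Let $w\in B(\mathcal F(\{z\}))$ be a unitary exchanging them. Then $a+wa'$ represents the sum, since the projection onto $o_0$ commutes with the output algebra and separates the two terms. Weighted states are added in the same way, so arrows act additively. Thus the hom-sets are cones, and composition and tensor are bilinear.

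An arrow $\emptyset\to X$ acts by tensoring with a vector, with the crossing factors left empty. By (5) it depends only on the functional which that vector induces on $\mathcal A(X)$. So these arrows are exactly the weighted states. A contraction $a\in\mathcal A(X)$ gives an effect, whose complement is given by $(1-a^*a)^{1/2}$. Such effects separate weighted states.

*Pure states.* A unit vector $\psi\in\mathcal F(X)$ gives a pure state. Indeed, this state is supported on a minimal projection $P_\psi\in\mathcal A(X)$, namely the projection onto $\psi$ tensored with the vacuum projections of the crossing factors. In particular $o_0$ and $o_1$ give a bit, and we have a theory.

Conversely, let $\psi\in\mathcal F(X\sqcup Z)$ give a pure state of $X$. For $s\in[0,1]$, let $Q_s$ be the projection onto the vectors in which no crossing particle has its $[0,1]$-coordinate below $s$. For crossing $J$, the algebra $L^\infty[0,1]$ lies in both $M_J$ and $M_J'$. So $Q_s$ is central in $\mathcal A_{X\sqcup Z}(X)$, and purity forces $\|Q_s\psi\|\in\{0,1\}$.

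This norm is continuous in $s$ and equals 1 at $s=0$, so it equals 1 at $s=1$. Hence $\psi$ has no crossing particles and lies in $\mathcal F(X)\otimes\mathcal F(Z)$. There $\mathcal A(X)$ acts as $B(\mathcal F(X))$, and purity makes $\psi$ a product vector. The pure states of $X$ are therefore exactly those given by unit vectors of $\mathcal F(X)$.

*Purification.* Existence is now immediate from the definition of states. For uniqueness, add empty sites so that the two purifications are vectors $\psi,\psi'\in\mathcal F(X\sqcup Z)$, and take $v$ as in (5). With one more site $z$, the matrix
$$\begin{pmatrix}v&(1-vv^*)^{1/2}\\(1-v^*v)^{1/2}&-v^*\end{pmatrix}$$
in the basis $o_0,o_1$, extended by the identity, is a unitary in $\mathcal A(Z\sqcup\{z\})$. It sends $\psi\otimes o_0$ to $\psi'\otimes o_0$.

*Stability.* Let $\gamma$ be given by $\psi\in\mathcal F(X)$. Let a vector $\Phi$ represent a state $\omega$ of $X\sqcup E$ with $\|\omega_X-\gamma\|\le\varepsilon$. Since $P_\psi$ is an effect, $\|\Phi-P_\psi\Phi\|\le\sqrt\varepsilon$. The vector $P_\psi\Phi$ is a product with first factor $\psi$. Effects are positive quadratic forms bounded by the squared norm. So $\omega$ is within $2\sqrt\varepsilon$ of $\gamma\otimes\sigma$ for some weighted state $\sigma$, and hence within $4\sqrt\varepsilon$ of $\gamma\otimes\omega_E$.

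*The correlation.* Give party $i$ the single site $i$. Take the one-particle vector with internal state $\xi$ whose $i$-th leg is at site $i$. For $X=\{i\}$, put
$$v_{\{i\}}=\sum_a\zeta^aE^{i,x}_a,\qquad v_J=1\text{ for }J\ne\{i\},$$
where $\zeta$ is a primitive $k$-th root of unity. The spectral projections of the second quantization of $\bigoplus_Jv_J$ form a measurement on $\{i\}$. On one-particle vectors with the given legs, they act as the $E^{i,x}_a$. These measurements therefore produce $p$. ∎

### A.7 Criteria for Stability (Proposition 22)

*Proof.* Let $\gamma$ be pure, and let $\omega_n$ be states of $AE_n$ with $(\omega_n)_A\to\gamma$.

(1) Choose effects $e_j$ that form a basis of the dual of the span of the states of $A$, and let $(x_j)$ be the dual basis. Local tomography gives
$$\omega_n-\gamma\otimes(\omega_n)_{E_n}=\sum_jx_j\otimes y_{j,n},\qquad y_{j,n}=\big(e_j-e_j(\gamma)u_A\big)\omega_n .$$
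For any effects $h_n$ on $E_n$ we have $h_n\omega_n\le(\omega_n)_A$. By compactness, every limit point of $h_n\omega_n$ is a weighted state below $\gamma$, and so is a multiple of $\gamma$. Hence $h_n(y_{j,n})\to0$. Since the $h_n$ were arbitrary, $\|y_{j,n}\|\to0$. Each $x_j$ is a difference of weighted states, so the sum tends to 0.

(2) Purify $(\omega_n)_A$ by a state $\Psi_n$ of $AB$. By Lemma 6(2), $\omega_n=T_n\Psi_n$ for channels $T_n:B\to E_n$. Any subsequence of $(\Psi_n)$ has a further subsequence converging to a state with marginal $\gamma$, which must have the form $\gamma\otimes\beta$. Along it, $\omega_n\approx\gamma\otimes T_n\beta$, and so $\omega_n\approx\gamma\otimes(\omega_n)_{E_n}$. This relation therefore holds along the whole sequence. ∎
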